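\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Saito's theorem on Mills' constant]{A short proof of Saito's theorem on Mills' constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J72, 11J81}
\keywords{Mills' constant, prime-representing constants, Pisot numbers}

\begin{abstract}
Mills' constant is the least real number $\xi>1$ for which the integer parts of $\xi^3,\xi^9,\xi^{27},\ldots$ are all prime. Saito deduced its irrationality from a general transcendence theorem for least prime-representing constants. We give a short proof of the whole of that theorem. The main new step is to apply the Corvaja--Zannier theorem to a large integer multiple of a power of $\xi$. This produces a Pisot number and bounds its degree at the same time, so that no linear forms in logarithms are needed.
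\end{abstract}

\maketitle

\section{Introduction}

We write $\mathbb{N}=\{1,2,\ldots\}$. For a real number $x$, the symbols $\lfloor x\rfloor$, $\{x\}$, and $\|x\|$ stand for its integer part, its fractional part, and its distance to $\mathbb{Z}$. By a \textit{Pisot number} we mean a real algebraic integer $\beta>1$ whose other conjugates all have modulus less than $1$. The integers $2,3,\ldots$ are included.

In 1947, Mills \cite{Mills} found a real number $w>1$ such that $\lfloor w^{3^k}\rfloor$ is prime for all $k\in\mathbb{N}$. Given an integer $c\geq 2$, let $\xi_c$ be the least $w>1$ for which all the numbers $\lfloor w^{c^k}\rfloor$ $(k\in\mathbb{N})$ are prime. Thus $\xi_3$ is \textit{Mills' constant}. Its irrationality was open until Saito \cite{Saito} proved the following two theorems.

\begin{theorem}\label{Theorem-c}
The numbers $\xi_4,\xi_5,\xi_6,\ldots$ are transcendental.
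\end{theorem}

\begin{theorem}\label{Theorem-3}
If $\xi_3$ is algebraic, then $\xi_3^{3^m}$ is a cubic Pisot number for some $m\in\mathbb{N}$. Hence $\xi_3\notin\mathbb{Q}$.
\end{theorem}

Both are special cases of a result with variable exponents. Throughout the paper, $(c_k)_{k=1}^\infty$ is a sequence of integers with $c_1\geq 1$ and $c_k\geq 2$ for $k\geq 2$. We put $C_k=c_1\cdots c_k$ and
\[
\mathcal{W}=\{w>1\colon \lfloor w^{C_k}\rfloor \text{ is prime for all } k\in\mathbb{N}\}.
\]
The study of such sets goes back to Wright \cite{Wright}. Matom\"aki \cite{Matomaki} showed that $\mathcal{W}$ is non-empty even when the exponent $2$ is allowed. For certain unbounded sequences $(c_k)$, Alkauskas and Dubickas \cite{AD} exhibited a transcendental element of $\mathcal{W}$. Saito and Takeda \cite{ST} then proved that $\min\mathcal{W}$ is transcendental whenever $(c_k)$ is unbounded. Bounded sequences were reached in \cite[Theorem~1.5]{Saito}, under the assumption that some value $b\geq 3$ occurs infinitely often. The next statement contains both results. It appears in this form in \cite{Saito2}, where it is also extended to some non-integral exponents.

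\begin{theorem}\label{Theorem-main}
The set $\mathcal{W}$ has a least element $\xi$, and the following hold.
\begin{itemize}
\item[(i)] If $c_k\geq 4$ for infinitely many $k$, then $\xi$ is transcendental.
\item[(ii)] If $c_k\geq 3$ for infinitely many $k$ and $\xi$ is algebraic, then $\xi^{C_m}$ is a Pisot number of degree $3$ for some $m\in\mathbb{N}$.
\end{itemize}
\end{theorem}

Constant sequences give Theorems~\ref{Theorem-c} and \ref{Theorem-3}. The purpose of this paper is to prove Theorem~\ref{Theorem-main} more simply. We quote three results: two on primes in short intervals and one on powers of algebraic numbers. They are deep, but all three are also quoted in \cite{Saito}, and none of them concerns $\mathcal{W}$. The following parts of the proof in \cite{Saito} are no longer needed.
\begin{itemize}
\item The Baker-type lower bound \cite[Lemma~8]{Dubickas} for power sums of the conjugates of a Pisot number. We replace it with the inequality $\|Nx\|\leq N\|x\|$ for $N\in\mathbb{N}$.
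\item The transcendence theorem of Saito and Takeda, which is used there to reduce to bounded sequences. Here it comes out of the same argument.
\item The separate appeal to Matom\"aki's existence theorem. One construction gives both the existence of $\xi$ and the estimate for $\{\xi^{C_k}\}$.
\item The separate exclusions of integers, of quadratic Pisot numbers when $b=3$, and of quadratic Pisot numbers when $b=4$. One divisibility lemma covers all three.
\end{itemize}

Section~\ref{Section-Strategy} states the quoted results and explains the idea. The proof occupies Sections~\ref{Section-Lemmas} and \ref{Section-Proof}.

\section{Strategy of the proof}\label{Section-Strategy}

Put $\theta=21/40$. The first result on primes is due to Baker, Harman, and Pintz \cite[p.~562]{BHP}.

\begin{theorem}\label{Theorem-BHP}
There is a constant $d_0>0$ such that, for all large $x$, the interval $[x,x+x^\theta]$ contains at least $d_0x^\theta/\log x$ primes.
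\end{theorem}

The second is the case $\gamma=1/2$ of Matom\"aki's \cite[Lemma~9]{Matomaki}, which rests on \cite{Matomaki2007}. We need it only at the indices where $c_k=2$.

\begin{theorem}\label{Theorem-Matomaki}
There are constants $d_1,D>0$ with the following property for all large $x$. A family of pairwise disjoint intervals $[n,n+\sqrt{n}]\subseteq[x,2x]$, each containing at most $d_1\sqrt{n}/\log n$ primes, has at most $Dx^{1/6}$ members.
\end{theorem}

As in \cite{ST,Saito}, these theorems and the minimality of $\xi$ show that
\begin{equation}\label{eq:near}
\{\xi^{C_k}\}\leq \xi^{-\delta C_k}
\end{equation}
for some $\delta>0$ and infinitely many $k$. Corvaja and Zannier \cite{CZ} used the subspace theorem to determine which algebraic numbers can behave in this way. We take their result in the form given by Dubickas \cite[Lemma~6]{Dubickas}, with $q=1$ and $\epsilon=-\log\rho$.

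\begin{theorem}\label{Theorem-CZ}
Let $\alpha>1$ be a real algebraic number, let $0<\rho<1$, and let $S\subseteq\mathbb{N}$ be infinite. If $\|\alpha^s\|\leq\rho^s$ for all $s\in S$, then $\alpha^s$ is a Pisot number for some $s\in S$.
\end{theorem}

Suppose that $\xi$ is algebraic. Saito applies Theorem~\ref{Theorem-CZ} to $\alpha=\xi$ and obtains a Pisot number $\beta=\xi^{C_m}$, with other conjugates $\beta_2,\ldots,\beta_\ell$, say. This step forgets the value of $\delta$. To bound $\ell$, one must then return to \eqref{eq:near} and rule out cancellation in $\beta_2^n+\cdots+\beta_\ell^n$. That is where linear forms in logarithms enter.

We build $\delta$ into the choice of $\alpha$ instead. The powers in \eqref{eq:near} stay exponentially close to integers if we multiply them by integers somewhat smaller than $\xi^{\delta C_k}$. Theorem~\ref{Theorem-CZ} therefore shows that $M\beta$ is a Pisot number, for some $\beta=\xi^{C_m}$ and some integer $M$ of size nearly $\beta^\delta$. By the definition of a Pisot number, $|\beta_j|<1/M$ for each $j\geq 2$, and the norm of $\beta$ then bounds $\ell$. Lemma~\ref{Lemma-Pisot} makes this precise.

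\section{Lemmas on the least element}\label{Section-Lemmas}

The ideas in this section are not new. The first lemma is the construction of Mills and Matom\"aki, with small and large exponents treated separately as in \cite[Lemma~3.2]{ST}. The other two are condensed from \cite[Lemmas~3.1, 3.6, and 3.9]{Saito}, which build on \cite{ST}.

\begin{lemma}\label{Lemma-construct}
There is an absolute constant $X_0$ such that, for all $X\geq X_0$ and $k\in\mathbb{N}$, some $w>1$ satisfies
\[
X\leq w^{C_k}\leq X+2X^\theta \quad\text{and}\quad \lfloor w^{C_j}\rfloor \text{ is prime for all } j\geq k.
\]
\end{lemma}

\begin{proof}
Let $X_0$ be a large absolute constant. Call an interval $[Y,Z]$ \textit{rich} if $X_0\leq Y\leq Z\leq 4Y/3$ and it contains at least $Y^{2/5}$ primes. By Theorem~\ref{Theorem-BHP}, $[Y,Y+Y^\theta]$ is rich for every $Y\geq X_0$.

We claim that, for each integer $c\geq 2$, every rich interval $[Y,Z]$ contains a prime $q$ such that $[q^c,q^c+q^{c-1}]$ has a rich subinterval. If $c\geq 3$, then $c\theta\leq c-1$, so any prime $q\in[Y,Z]$ will do, with the subinterval $[q^c,q^c+q^{c\theta}]$. Let $c=2$. As $q$ runs over the primes in $[Y,Z]$, the intervals $[q^2,q^2+q]$ are pairwise disjoint and lie in $[Y^2,2Y^2]$. Their number is at least $Y^{2/5}>D(Y^2)^{1/6}$. By Theorem~\ref{Theorem-Matomaki}, one of them contains more than $d_1q/\log (q^2)\geq (q^2)^{2/5}$ primes, and is therefore rich. This proves the claim.

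Start from $[X,X+X^\theta]$ and apply the claim with $c=c_{k+1},c_{k+2},\ldots$, each time to the rich interval just obtained. We get primes $q_k,q_{k+1},\ldots$ with $X\leq q_k\leq X+X^\theta$ and
\[
q_j^{c_{j+1}}\leq q_{j+1}\leq q_j^{c_{j+1}}+q_j^{c_{j+1}-1}<(q_j+1)^{c_{j+1}}-1\qquad (j\geq k).
\]
Hence $q_j^{1/C_j}$ is non-decreasing and $(q_j+1)^{1/C_j}$ is strictly decreasing. The limit $w$ of the first sequence satisfies $q_j\leq w^{C_j}<q_j+1$ for all $j\geq k$, so it has the required properties.
\end{proof}

\begin{lemma}\label{Lemma-exist}
The set $\mathcal{W}$ has a least element.
\end{lemma}

\begin{proof}
Lemma~\ref{Lemma-construct} with $k=1$ shows that $\mathcal{W}\neq\emptyset$. Let $\xi=\inf\mathcal{W}$, so that $\xi\geq 2^{1/c_1}>1$. For each $k$, the function $t\mapsto\lfloor t^{C_k}\rfloor$ is constant on some interval $[\xi,\xi+\epsilon_k)$ with $\epsilon_k>0$, and this interval meets $\mathcal{W}$. Thus $\lfloor \xi^{C_k}\rfloor$ is prime, and $\xi\in\mathcal{W}$.
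\end{proof}

From now on, $\xi=\min\mathcal{W}$ and $p_k=\lfloor\xi^{C_k}\rfloor$. For $j\leq k$, the integer $p_j^{C_k/C_j}$ is at most $\xi^{C_k}$, and so
\begin{equation}\label{eq:growth}
p_j^{C_k/C_j}\leq p_k.
\end{equation}

\begin{lemma}\label{Lemma-near}
Let $b\geq 3$ and $0<\delta<(1-\theta)b-1$. Then \eqref{eq:near} holds for all sufficiently large $k$ with $c_{k+1}\geq b$.
\end{lemma}

\begin{proof}
Write $c=c_{k+1}$ and $p=p_k$, where $c\geq b$ and $k$ is so large that $p\geq X_0$. By Lemma~\ref{Lemma-construct} with $X=p^c$ and the index $k+1$, there is $w>1$ such that
\[
p^c\leq w^{C_{k+1}}\leq p^c+2p^{c\theta}
\]
and $\lfloor w^{C_j}\rfloor$ is prime for all $j>k$. If $w<\xi$, then \eqref{eq:growth} and $p\leq w^{C_k}$ give
\[
p_j\leq w^{C_j}<\xi^{C_j}<p_j+1\qquad (1\leq j\leq k).
\]
Then $w\in\mathcal{W}$, contrary to the minimality of $\xi$. Hence $\xi\leq w$, and the binomial theorem yields
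\[
p^c+cp^{c-1}\{\xi^{C_k}\}\leq \bigl(p+\{\xi^{C_k}\}\bigr)^c=\xi^{C_{k+1}}\leq p^c+2p^{c\theta}.
\]
Thus $\{\xi^{C_k}\}\leq p^{1-(1-\theta)c}\leq p^{1-(1-\theta)b}$. Since $p>\xi^{C_k}/2$ and $\delta<(1-\theta)b-1$, the last quantity is at most $\xi^{-\delta C_k}$ for large $k$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-main}}\label{Section-Proof}

The next lemma is the new step.

\begin{lemma}\label{Lemma-Pisot}
Let $0<\eta<\delta$. Suppose that $\xi$ is algebraic and that \eqref{eq:near} holds for all $k$ in an infinite set $\mathcal{I}\subseteq\mathbb{N}$. Then, for some $m\in\mathcal{I}$, the number $\xi^{C_m}$ is a Pisot number of degree less than $1+1/\eta$.
\end{lemma}

\begin{proof}
Choose $a\in\mathbb{N}$ such that $a\xi$ is an algebraic integer. Fix $h\in\mathcal{I}$ so large that there is an integer $N$ with
\[
\xi^{\eta C_h}<N<\xi^{\delta C_h},\qquad N\equiv 1 \pmod a.
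\]
Put $\alpha=N\xi^{C_h}$ and $\rho=N\xi^{-\delta C_h}<1$. For $k\in\mathcal{I}$ with $k\geq h$, the integer $s=C_k/C_h$ satisfies
\[
\|\alpha^s\|=\|N^s\xi^{C_k}\|\leq N^s\|\xi^{C_k}\|\leq N^s\xi^{-\delta C_k}=\rho^s.
\]
By Theorem~\ref{Theorem-CZ}, one of these powers $\alpha^s$ is a Pisot number. In other words, for some $m\in\mathcal{I}$ with $m\geq h$, the product $M\beta$ is a Pisot number, where
\[
\beta=\xi^{C_m},\qquad M=N^{C_m/C_h}>\beta^\eta>1.
\]
Both $M\beta$ and $a^{C_m}\beta$ are algebraic integers, and $\gcd(M,a^{C_m})=1$. By B\'ezout's identity, $\beta$ is an algebraic integer.

Let $\beta,\beta_2,\ldots,\beta_\ell$ be the conjugates of $\beta$. Those of $M\beta$ are $M\beta,M\beta_2,\ldots,M\beta_\ell$, so $|\beta_j|<1/M$ for $2\leq j\leq\ell$. In particular, $\beta$ is a Pisot number. Its norm is a non-zero integer, and hence
\[
1\leq|\beta\beta_2\cdots\beta_\ell|\leq \beta M^{1-\ell}<M^{1/\eta+1-\ell}.
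\]
This gives $\ell<1+1/\eta$.
\end{proof}

It remains to exclude the degrees $1$ and $2$. The following lemma merges the sign argument and the divisibility argument of \cite[Lemmas~4.2 and 4.3]{Saito}, which are used there for $b=4$ and $b=3$, respectively. Saito credits H.~Kaneko with ideas for those cases.

\begin{lemma}\label{Lemma-divide}
Let $\beta$ be a Pisot number of degree at most $2$, and let $n\in\mathbb{N}$ be sufficiently large in terms of $\beta$. If $r\in\mathbb{N}$ and both $\{\beta^n\}$ and $\{\beta^{rn}\}$ are less than $1/2$, then $\lfloor\beta^n\rfloor$ divides $\lfloor\beta^{rn}\rfloor$.
\end{lemma}

\begin{proof}
Let $\beta'\in(-1,1)$ be the other conjugate of $\beta$, or $\beta'=0$ if $\beta\in\mathbb{Z}$. Put $x=\beta^n$ and $y=(\beta')^n$, where $n$ is so large that $|y|<1/2$. For $t=1$ and $t=r$, the number
\[
x^t+y^t-\lfloor x^t\rfloor=\{x^t\}+y^t
\]
is an integer of modulus less than $1$, so it is $0$. Thus
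\[
\lfloor x\rfloor=x+y,\qquad \lfloor x^r\rfloor=x^r+y^r,\qquad y^r\leq 0.
\]
The inequality forces $y=0$ or $r$ odd. In both cases $x^r+y^r=x^r-(-y)^r$, and so
\[
\frac{\lfloor x^r\rfloor}{\lfloor x\rfloor}=x^{r-1}-x^{r-2}y+\cdots+(-y)^{r-1}.
\]
This rational number is an algebraic integer, and hence lies in $\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main}]
The least element $\xi$ exists by Lemma~\ref{Lemma-exist}. Suppose that it is algebraic, and set
\[
(b,\delta,\eta)=
\begin{cases}
(4,\ 4/5,\ 1/2) & \text{in case (i)},\\
(3,\ 2/5,\ 1/3) & \text{in case (ii)}.
\end{cases}
\]
The corresponding values of $(1-\theta)b-1$ are $9/10$ and $17/40$, and each exceeds $\delta$. By Lemma~\ref{Lemma-near}, \eqref{eq:near} holds for all $k$ in an infinite set $\mathcal{I}$. Lemma~\ref{Lemma-Pisot} now gives a Pisot number $\beta=\xi^{C_m}$ of degree $\ell$, where $\ell\leq 2$ in case (i) and $\ell\leq 3$ in case (ii).

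Assume that $\ell\leq 2$, and take large indices $j<k$ in $\mathcal{I}$. By \eqref{eq:near}, Lemma~\ref{Lemma-divide} applies with $n=C_j/C_m$ and $r=C_k/C_j$. It shows that $p_j$ divides $p_k$. This is impossible, since both are prime and $p_k\geq p_j^2$ by \eqref{eq:growth}. Hence $\ell\geq 3$. In case (i) this is a contradiction, so $\xi$ is transcendental. In case (ii) it gives $\ell=3$.
\end{proof}

\section{Further remarks}

\begin{remark}
If $c_k\geq 3$ for all $k\geq 2$, then the case $c=2$ in the proof of Lemma~\ref{Lemma-construct} never occurs. Theorems~\ref{Theorem-c} and \ref{Theorem-3} therefore depend only on Theorems~\ref{Theorem-BHP} and \ref{Theorem-CZ}.
\end{remark}

\begin{remark}
Nothing is lost in the degree bound by avoiding linear forms in logarithms. Suppose that $\xi$ is algebraic and that $c_k\geq b\geq 3$ for infinitely many $k$. Take $\eta<\delta$ close enough to $(1-\theta)b-1$ in Lemmas~\ref{Lemma-near} and \ref{Lemma-Pisot}. Since $\ell$ is an integer, we obtain
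\[
\ell\leq 1+\frac{1}{(1-\theta)b-1},
\]
which is the bound in the proof of \cite[Lemma~4.1]{Saito}.
\end{remark}

\begin{remark}
Our argument does not remove the cubic alternative in Theorem~\ref{Theorem-3}. For $b=3$, the bound above would exclude $\ell=3$ only if $\theta<1/2$. By a closer study of the cubic case, Saito \cite{Saito2} proved that $\xi_3$ is transcendental under the density hypothesis for the Riemann zeta function. We know of no unconditional proof.
\end{remark}

\end{document}
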